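# A short proof of the resonance and blow-up theorems for two nearly touching hard inclusions in plane elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Xu and Yang described the six subwavelength resonances of two nearly touching hard inclusions in a soft elastic plane, and the blow-up of the gradients of the modes. We derive both results from one weighted energy estimate, one Neumann series and one quadratic equation. The proof is uniform in the gap width. It corrects three points in the printed formulas, removes the unknown norms from the gradient bounds, and shows that the second mode does not blow up.

## 1. Introduction

Nearly touching subwavelength resonators were studied in acoustics in [2, 3, 4] and in three-dimensional elasticity in [5]. For plane elasticity, the best result we know is due to Li, Xu and Yang [1, Theorems 4.1 and 5.1], and we know of no other proof.

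Their frequency calculation uses second-order expansions of layer potentials, an invertibility theorem, a series in $1/\log\omega$, Gohberg–Sigal theory and an explicit $4\times4$ diagonalisation. Their gradient estimates use corrector functions and energy iterations imported from other papers. The dependence of the remainders on the gap width is not tracked.

We replace these steps by one observation. Let $\delta$ be the stiffness contrast and $\varepsilon$ the gap width. The map sending a displacement of the inclusions to the deformation it causes in them has norm $O(\delta\varepsilon^{-1/2-\sigma})$ in a weighted Hölder space, for any small $\sigma>0$. One Neumann series then gives the frequencies, the modes and the pointwise gradients together. No result about narrow regions is quoted.

The reduction by a Dirichlet-to-Neumann map follows Feppon–Ammari [6] and Chen–Gao–Li–Ren [7], who treat fixed geometries. Comparison with an affine interpolant across the gap is standard; see [8, 9], where estimates like Proposition 3 are proved by iteration. We use instead a Saint-Venant-type weight and a divergence-free trial stress. Trial stresses are familiar from dual variational principles, as in [10].

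### Setting

Fix $\mu>0$, $\lambda+\mu>0$ and $\rho>0$. Write
$$\mathbb CA=\lambda(\operatorname{tr}A)\mathrm{Id}+\mu(A+A^T),\qquad \mathcal Lu=\operatorname{div}\mathbb C\nabla u,$$
$$\partial_\nu u=(\mathbb C\nabla u)\nu,\qquad E_O(u,w)=\int_O\mathbb C\nabla u:\nabla w .$$
All products are bilinear.

Fix a bounded convex $C^{2,\alpha}$ domain in $\{x_2>0\}$ that is symmetric in the $x_2$-axis and touches the origin with curvature $\kappa>0$. Let $D_1$ be its translate by $(0,\varepsilon/2)$, let $D_2$ be the mirror image of $D_1$ in the $x_1$-axis, and put $D=D_1\cup D_2$. The gap is
$$\Omega_a=\{|x_1|<a,\ |x_2|<d(x_1)/2\},\qquad d(x_1)=\varepsilon+\kappa x_1^2+O(|x_1|^{2+\alpha}).$$

Let $\eta$ be the density contrast and $\tau^2=\delta/\eta$. A number $\omega$ with $\operatorname{Re}\omega>0$ is a *resonance* if there is a nonzero outgoing $u\in H^1_{\rm loc}(\mathbb R^2)$, called a *mode*, with
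$$\mathcal Lu+\rho\tau^2\omega^2u=0\ \text{ in }D,\qquad \mathcal Lu+\rho\omega^2u=0\ \text{ outside }\overline D,\qquad \partial_\nu u|_-=\delta\,\partial_\nu u|_+ .$$
Outgoing means that, near infinity, $u$ is the convolution of the Kupradze fundamental matrix $\Gamma^\omega$ with a compactly supported source.

We work in the regime
$$\varepsilon\to0,\qquad \varepsilon\ge c\delta^\beta\quad(0<\beta<2),\qquad \tau\le C,\qquad \eta=o(\sqrt\varepsilon).\tag{1}$$
The last condition is automatic if $\tau\asymp1$. In general it says exactly that the formula for $\omega_1$ gives a subwavelength frequency. Fix $0<\sigma<\min(\frac14,\frac1\beta-\frac12)$. Then
$$\theta:=\delta\varepsilon^{-1/2-\sigma}\to0 .$$

### Statement

Put
$$\gamma_0=|D_1|,\quad \gamma_1=\int_{D_1}x_2,\quad \gamma_2=\int_{D_1}|x|^2,\quad s=\frac{\lambda+3\mu}{4\pi\mu(\lambda+2\mu)},\quad t_*=\frac2{s|\log\eta|}.$$
The table defines a basis $r_j$ of the space $\mathcal R$ of piecewise rigid motions of $D$. The sign $\pm$ means $+$ on $D_1$ and $-$ on $D_2$. Let $w_j$ be the bounded extension of $r_j$ with $\mathcal Lw_j=0$ outside $D$, and put
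$$K_{ij}=E_{\mathbb R^2}(w_i,w_j),\qquad c_j=w_j(\infty).$$

| $j$ | $r_j$ | stiffness $k_j$ | inertia $I_j$ | rigid part $p_j$ |
|---|---|---|---|---|
| 1 | $\pm e_2$ | $K_{11}$ | $2\gamma_0$ | $r_1$ |
| 2 | $e_2$ | $t_*$ | $2\gamma_0$ | $r_2$ |
| 3 | $\pm(x_2,-x_1)$ | $K_{33}$ | $2(\gamma_2-\gamma_1^2/\gamma_0)$ | $r_3+q_3r_4$ |
| 4 | $e_1$ | $t_*$ | $2\gamma_0$ | $r_4+q_4r_3$ |
| 5 | $\pm e_1$ | $K_{55}$ | $2(\gamma_0-\gamma_1^2/\gamma_2)$ | $r_5+q_5r_6$ |
| 6 | $(x_2,-x_1)$ | $K_{66}$ | $2\gamma_2$ | $r_6+q_6r_5$ |

**Theorem.** Assume (1) and fix a large disc $B_R\supset\overline D$. There are constants $\omega_*,R_0>0$ such that the following holds for small $\varepsilon$.

**(a) Frequencies.** There are exactly six resonances with $|\omega|<\omega_*$, counted with geometric multiplicity. They satisfy
$$\omega_j=\frac1\tau\sqrt{\frac{\delta k_j}{\rho I_j}}\,(1+o(1)).$$
Moreover,
$$K_{11}\sim\frac{4\pi(\lambda+2\mu)}{\sqrt{\kappa\varepsilon}},\qquad K_{55}\sim\frac{4\pi\mu}{\sqrt{\kappa\varepsilon}},\qquad K_{33}\asymp K_{66}\asymp1 .\tag2$$

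**(b) Modes.** The modes can be normalised so that $u_j=p_j+O(|\tau\omega_j|^2|\log\varepsilon|)$ uniformly on $\partial D$, where
$$q_3=-\frac{\gamma_1}{\gamma_0}+o(1),\quad q_5=-\frac{\gamma_1}{\gamma_2}+o(1),\quad q_4=t_*(b_4+o(1)),\quad q_6=\sqrt\varepsilon\,(b_6+o(1)).$$
Here $b_4$ and $b_6$ are the bounded quantities
$$b_4=\frac{\gamma_1/\gamma_0-c_3\cdot e_1}{K_{33}},\qquad b_6=\frac{\sqrt\kappa}{4\pi\mu}\Big(\frac{\gamma_1}{\gamma_2}K_{66}-K_{56}\Big).$$

**(c) Gradients.** All $\nabla u_j$ are bounded in $B_R\setminus(\overline D\cup\Omega_{R_0})$. In $\Omega_{R_0}$,
$$\begin{aligned}
\nabla u_1&=\tfrac2d\,e_2\otimes e_2+O(\theta/d+d^{-1/2}),\\
\nabla u_5&=\tfrac2d\,e_1\otimes e_2+O(\theta/d+d^{-1/2}),\\
\nabla u_6&=\tfrac{2q_6}d\,e_1\otimes e_2+O(\theta\sqrt\varepsilon/d+1),\\
\nabla u_3&=-\tfrac{2x_1}d\,e_2\otimes e_2+O(\theta|x_1|/d+1),\\
\nabla u_4&=-\tfrac{2q_4x_1}d\,e_2\otimes e_2+t_*\,O(\theta|x_1|/d+1),\\
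\nabla u_2&=O(t_*).
\end{aligned}$$

Section 6 compares this with [1], including the corrections and the different normalisation of two modes. Besides the proof, the new points are the exact count, the remainders uniform in $\varepsilon$, the leading terms in (c), and the bound for $\nabla u_2$, whose blow-up is left undecided in [1].

## 2. Notation and the exterior problem

Constants do not depend on $\varepsilon,\delta,\eta,\omega$. Frequencies satisfy $\operatorname{Re}\omega>0$ and $|\omega|<\omega_0$, with $\omega_0$ a small constant. Put
$$\ell=\sqrt\varepsilon,\quad L=|\log\varepsilon|,\quad h(x)=\varepsilon+|x|^2,\quad t=t(\omega)=-\frac1{s\log\omega},\quad B=B_{2R},\quad\Omega=B\setminus\overline D .$$
Choose $R_0$ so that $d\asymp h$ and $|d'|\le c_0$ in $\Omega_{3R_0}$. The small number $c_0=c_0(\lambda,\mu)$ is fixed in Lemma 2. Let $\chi(x_1)$ be a cutoff equal to $1$ on $\Omega_{2R_0}$ and $0$ outside $\Omega_{3R_0}$. Direct integration gives
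$$\int_\Omega h^{-1}\le C,\qquad\int_{\partial D}h^{-1}\le C/\ell,\qquad\int_{\partial D}h^{-1/2}\le CL.\tag3$$

We write $F=O_\sigma(m)$ if $|F|\le Cm$ and
$$|F(x)-F(y)|\le Cm(x)\big(|x-y|/h(x)\big)^\sigma$$
whenever $x,y$ lie in the same component of the domain of $F$ and $|x-y|\le\min(h(x),h(y))$. For such pairs $h(x)\asymp h(y)$, so these bounds can be multiplied.

We use three classical facts [11, 12, 13]. Each involves only a fixed geometry.

**(K) Korn.** If $\nabla w\in L^2(\mathbb R^2)$, then $E_{\mathbb R^2}(w,\bar w)\ge\mu\|\nabla w\|_2^2$. Also, $E_D$ is coercive on the $L^2$-orthogonal complement $\mathcal R^\perp$ of $\mathcal R$ in $H^1(D)$.

**(S) Schauder.** Let $O$ be one inclusion or its complement, let $x\in\overline O$, and let $a$ be at most a small constant. Suppose $\mathcal Lw=\operatorname{div}F+F_0$ in $O\cap B_a(x)$. On $\partial O\cap B_a(x)$ suppose either $w=0$ (then put $\phi=0$) or $\partial_\nu w=\phi$ (then assume $F=0$). With $|F|_a=\sup|F|+a^\sigma[F]_{C^\sigma}$,
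$$|\nabla w|_a\le C\big(a^{-1}\|\nabla w\|_2+\|F_0\|_4+|F|_a+|\phi|_a\big).$$
The left side is taken in $B_{a/2}(x)$ and the right side in $B_a(x)$. The same theory shows that, for fixed parameters, every mode is $C^{1,\sigma}$ up to $\partial D$ from each side.

**(P) Exterior of a disc.** The bounded static solution outside $B$ with data $g\in H^{1/2}(\partial B)$ is uniquely of the form $S^0\psi+c$. Here $S^0$ is the static single layer on $\partial B$, $\psi\in H^{-1/2}$ has mean zero, and $c$ is constant.

The Hankel series gives, in $C^1_{\rm loc}(\mathbb R^2)$,
$$\Gamma^\omega-\Gamma^0=(s\log\omega+s_1)\mathrm{Id}+O(|\omega|^2|\log\omega|),\qquad \Gamma^0=s\log|x|\,\mathrm{Id}-s_2\frac{x\otimes x}{|x|^2},\tag4$$
with constants $s_1,s_2$. The coefficients of $\log\omega$ and $\log|x|$ agree because $\Gamma^\omega(x)$ depends only on $\omega x$.

An outgoing solution outside $B$ is a single layer $S^\omega\psi$ on $\partial B$. Indeed, continue it inside by solving the Dirichlet problem, and let $\psi$ be the jump of traction. Let $\langle g\rangle$ denote the mean over $\partial B$.

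**Lemma 1.** Each $g\in H^{1/2}(\partial B)$ has a unique outgoing extension $u$. The form $T_\omega(g,g_1)=-\int_{\partial B}\partial_\nu u\cdot g_1$ is holomorphic in $\omega$, and, as a form on $H^{1/2}$,
$$T_\omega(g,g_1)=T_0(g,g_1)+t\langle g\rangle\cdot\langle g_1\rangle+O(|t|^2).$$
Here $T_0$ is the energy form of the bounded static extensions.

*Proof.* On a circle, the chord directions from a given point are equidistributed. Hence $S^0$ acts on constants as a scalar. Being symmetric, it preserves mean-zero fields. By (P) it is invertible on them, and $c=\langle g\rangle$.

A $C^1$ kernel maps $L^2\to H^1$ and $H^{-1}\to L^2$, hence $H^{-1/2}\to H^{1/2}$. So (4) shows that $S^\omega$ is invertible, with
$$(S^\omega)^{-1}g=(S^0)^{-1}(g-\langle g\rangle)-t\langle g\rangle/|\partial B|+O(|t|^2).$$
The exterior traction is this density plus the traction of the interior Dirichlet solution. The latter differs from its static value by $O(|\omega|^2)$. ∎

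On $H^1(B)$ define
$$Q_\omega(u,w)=E_\Omega(u,w)-\rho\omega^2\int_\Omega u\cdot w+T_\omega(u,w),\qquad \|u\|_*=\|u\|_{L^4(\Omega)}+\|u\|_{H^{1/2}(\partial B)}.$$
By Lemma 1,
$$(Q_\omega-Q_0)(u,w)=t\langle u\rangle\cdot\langle w\rangle+O(|t|^2\|u\|_*\|w\|_*).\tag5$$

Let $V=\{w\in H^1(B):w=0\text{ on }D\}$. Since $D$ contains a fixed disc, (K), Poincaré's inequality and (5) make $Q_\omega$ uniformly coercive on $V$. So every $f\in H^1(D)$ has a unique extension $U_\omega f$ with $Q_\omega(U_\omega f,\cdot)=0$ on $V$. This is the outgoing extension, and $U_0r_j=w_j$. Put $N_\omega f=-\partial_\nu U_\omega f|_+$. Green's formula gives
$$\int_{\partial D}N_\omega f\cdot w=Q_\omega(U_\omega f,w),\qquad w\in H^1(B).\tag6$$

## 3. The gap estimate

In this section $m=1$ or $m=h^{-1/2}$, and $\omega=0$ is allowed, with $t=0$.

**Lemma 2.** Let $w\in V$ solve $\mathcal Lw=\operatorname{div}F+F_0$ in $\Omega$, with $F=O_\sigma(m)$ and $\|w\|_{H^1}+\|F_0\|_4\le C$. Then $\nabla w=O_\sigma(m)$ in $\Omega\cap B_R$.

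*Proof.* The disc of radius $c\,h(y)$ about $y\in\Omega\cap B_R$ meets at most one inclusion. By (S), it suffices to show that $\|\nabla w\|_2\le Cm(y)h(y)$ on this disc. For $y\notin\Omega_{R_0}$ this is part of the hypothesis.

For $y\in\Omega_{R_0}$ put
$$d_0=d(y_1),\qquad\Lambda=d_0+c_0|x_1-y_1|,\qquad \zeta=\chi\,(d_0/\Lambda)^2,\qquad W=\zeta w .$$
Then $d\le\Lambda$, so $\zeta d\le d_0$ and $|\zeta'|\le2c_0\zeta/d+Cd_0^2$. Poincaré's inequality on vertical segments gives $\|W/d\|_2\le\|\nabla W\|_2$. Therefore
$$\|\zeta'w\|_2\le2c_0\|\nabla W\|_2+Cd_0^2 .$$

Test the equation with $\zeta^2\bar w$. The identity
$$\operatorname{Re}E_\Omega(w,\zeta^2\bar w)=E_\Omega(W,\overline W)-\int_\Omega\mathbb C(w\otimes\nabla\zeta):(\bar w\otimes\nabla\zeta)$$
and (K) give
$$\mu\|\nabla W\|_2^2\le C_{\lambda,\mu}\|\zeta'w\|_2^2+\|\zeta F\|_2\big(\|\nabla W\|_2+\|\zeta'w\|_2\big)+d_0\|F_0\|_2\|\nabla W\|_2 .$$
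For small $c_0$ we can absorb the gradient terms and obtain $\|\zeta\nabla w\|_2\le C(\|\zeta m\|_2+d_0)$.

For both choices of $m$ we have $m^2d\le Cm(y)^2\Lambda$. Hence
$$\|\zeta m\|_2^2\le Cm(y)^2d_0^4\int_{\mathbb R}\Lambda^{-3}\,dx_1\le Cm(y)^2d_0^2 .$$
Since $\zeta\asymp1$ on the disc, the lemma follows. ∎

For $f$ on $\overline D$, write $f_\pm(x_1)=f(x_1,\pm d/2)$ and $[f]=f_+-f_-$. Let $J=\operatorname{diag}(\mu,\lambda+2\mu)$.

**Proposition 3.** Suppose $f=O(1)$ on $\partial D$, $\nabla f=O_\sigma(m)$ in $D$, and $[f]=O(m\sqrt h)$. Put $g=\chi[f]/d$. Then $g=O_\sigma(mh^{-1/2})$, $\|U_\omega f\|_*\le C$, and
$$\nabla U_\omega f=g\otimes e_2+O_\sigma(m)\ \text{ in }\Omega\cap B_R,\qquad N_\omega f=\pm Jg+O_\sigma(m).\tag7$$
For a constant unit vector $e$, we have $\nabla U_\omega e=O_\sigma(|t|)$.

*Proof.* From $f_\pm'=O_\sigma(m)$ and $d'=O_\sigma(\sqrt h)$ we get $g=O_\sigma(mh^{-1/2})$ and $x_2g'=O_\sigma(m)$.

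Choose an extension $\tilde f$ of $f$ that equals $\frac12(f_++f_-)+x_2g$ in $\Omega_{2R_0}$, is bounded in $C^{1,\sigma}$ on $\Omega\setminus\Omega_{R_0}$, and vanishes near $\partial B$. Then $\tilde f=O(1)$ and $\nabla\tilde f=g\otimes e_2+O_\sigma(m)$ in $\Omega$.

Let $P_1(x_1),P_2(x_1)$ be the columns of $\mathbb C(g\otimes e_2)$. The matrix
$$\Sigma=(P_1,\ P_2-x_2P_1')$$
is divergence free, and $F:=\Sigma-\mathbb C\nabla\tilde f=O_\sigma(m)$. So $w=U_\omega f-\tilde f\in V$ solves
$$\mathcal Lw+\rho\omega^2w=\operatorname{div}F-\rho\omega^2\tilde f .$$
By (3), $\|F\|_2\le C$, and coercivity gives $\|w\|_{H^1}\le C$. Thus $\|U_\omega f\|_*\le C$, and Lemma 2 applies with $F_0=-\rho\omega^2U_\omega f$. This proves the first formula in (7). The second follows because $\nu=\mp e_2+O_\sigma(\sqrt h)$ along the gap and $\mathbb C(g\otimes e_2)e_2=Jg$.

Finally, $Q_0(e,\cdot)=0$. So (5) and coercivity give $\|U_\omega e-e\|_{H^1}\le C|t|$. For $\omega\ne0$, apply Lemma 2 to $(U_\omega e-e)/t$ with $F=0$ and $m=1$. ∎

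### Rigid data

We have
$$[r_1]=2e_2,\qquad[r_5]=2e_1,\qquad[r_3]=-2x_1e_2,\qquad[r_6]=d\,e_1 .$$
So Proposition 3 applies to $r_1,r_5$ with $m=h^{-1/2}$, and to the other $r_j$ with $m=1$. In particular $c_j=\langle w_j\rangle=O(1)$.

By (6), $K_{ij}=\int_{\partial D}N_0r_j\cdot r_i$. From (7) and (3),
$$K_{11}=4(\lambda+2\mu)\int\frac\chi d\,dx_1+O(L),\qquad K_{55}=4\mu\int\frac\chi d\,dx_1+O(L),$$
and $\int\chi/d\,dx_1\sim\pi/\sqrt{\kappa\varepsilon}$. Also $N_0r_6=O(1)$ and $N_0r_3\cdot r_3=O(1)$, so $K_{33},K_{56},K_{66}$ are bounded. By (K), $K_{jj}\ge\mu\int_D|\nabla r_j|^2=2\mu|D|$ for $j=3,6$. This proves (2).

Since $w_2=e_2$ and $w_4=e_1$, the rows and columns of $K$ with index $2$ or $4$ vanish.

Next, $K_{ij}=Q_0(U_\omega r_j,w_i)$, because $U_\omega r_j-w_j\in V$. By (5) and coercivity, this difference is $O(|t|)$ in $H^1$. Hence (5) and (6) give
$$\int_{\partial D}N_\omega r_j\cdot r_i=K_{ij}+t\,c_i\cdot c_j+O(|t|^2).\tag8$$

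Let $k_j(\omega)$ be $k_j$ with $t_*$ replaced by $t(\omega)$, and put $n_j=|k_j(\omega)|$. Thus
$$n_1\asymp n_5\asymp1/\ell,\qquad n_3\asymp n_6\asymp1,\qquad n_2=n_4=|t|.$$

## 4. The deformation of the inclusions

Put $z=\rho\omega^2/\eta$, so that $\delta z=\rho\tau^2\omega^2$ is small. By (K), each boundary load $\phi$ determines a unique $v=G\phi\in\mathcal R^\perp$ with
$$E_D(v,w)-\delta z\int_Dv\cdot w=\int_{\partial D}\phi\cdot w\qquad\text{for all }w\in\mathcal R^\perp .$$
It satisfies $\partial_\nu v=\phi$, and $\mathcal Lv+\delta zv$ is the element of $\mathcal R$ with the same moments against $\mathcal R$ as $\phi$. Therefore
$$\|v\|_{H^1}+\|\mathcal Lv\|_4\le C\|\phi\|_{H^{-1/2}}.\tag9$$

Let $X$ be $C^{1,\sigma}(\overline D)$, where $\|f\|_X$ is $\sup_{\partial D}|f|$ plus the best constant in $\nabla f=O_\sigma(h^{-1/2})$.

Parametrise each boundary curve by a fixed periodic parameter that equals $x_1$ along the gap. Call $\phi$ *admissible* if $\phi=O_\sigma(h^{-1/2})$ and its Fourier coefficients are uniformly bounded. The second condition holds whenever $\|\phi\|_{L^1}\le C$.

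**Lemma 4.** If $\phi$ is admissible, then $\|G\phi\|_X\le C\varepsilon^{-\sigma}$ and $\sup_{\partial D}|G\phi|\le CL$.

*Proof.* As in Brezis–Gallouët [14], split Fourier series at frequency $\varepsilon^{-2}$. This gives
$$\|\phi\|_{H^{-1/2}}^2\le CL+C\varepsilon^2\|\phi\|_2^2\le CL .$$
So the right side of (9) is $O(\sqrt L)$.

Apply (S) to $v=G\phi$ with radius $a=c\sqrt{h(x)}$. On that disc $h\asymp a^2$, so $|\phi|_a\le Ca^{-1-\sigma}$. We obtain $\nabla v=O_\sigma(\varepsilon^{-\sigma}h^{-1/2})$.

The same splitting and Cauchy–Schwarz now give
$$\sup_{\partial D}|v|\le C\sqrt L\,\|v\|_{H^{1/2}(\partial D)}+C\varepsilon\|v\|_{H^1(\partial D)}\le CL.\qquad∎$$

We apply the lemma to two kinds of load.

First, let $\|f\|_X\le1$. Proposition 3 gives $N_\omega f=O_\sigma(1/h)$. By (3), $\ell N_\omega f$ is bounded in $L^1$ and admissible. Hence
$$\|N_\omega f\|_{L^1}\le C\|f\|_X/\ell,\qquad \|\delta GN_\omega\|_{X\to X}\le C\theta.\tag{10}$$

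Second, each $N_\omega r_j/n_j$ is admissible. For $j\ne3$ this follows from Proposition 3 and (3). For $j=3$ we must also bound the Fourier coefficients of $\chi x_1/d$. This function differs from $\mathbf 1_{\ell<|x_1|<R_0}/(\kappa x_1)$ by a function bounded in $L^1$. The bound follows because the integrals $\int_a^b(\sin y)/y\,dy$ are uniformly bounded.

By (10), a Neumann series gives a unique solution $v_j\in X$ of
$$v_j=-\delta GN_\omega(r_j+v_j).\tag{11}$$
Lemma 4 and the identity $\delta\varepsilon^{-\sigma}=\theta\ell$ give the first bound below. Substituting it into (11) gives the second:
$$\|v_j\|_X\le C\theta\ell\,n_j,\qquad\sup_{\partial D}|v_j|\le C\delta L\,n_j.\tag{12}$$
The terms of the series are holomorphic in $\omega$ with values in $H^1(D)$. The series converges uniformly, so $v_j$ is holomorphic too.

## 5. Proof of the theorem

### Reduction

The field $U_\omega f$ solves the transmission problem exactly when
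$$E_D(f,w)-\delta z\int_Df\cdot w=-\delta\int_{\partial D}N_\omega f\cdot w\qquad\text{for all }w\in H^1(D).$$
Write $f=\sum y_jr_j+v$ with $v\in\mathcal R^\perp$. Testing with $\mathcal R^\perp$ gives $v=\sum y_jv_j$. Testing with $\mathcal R$ gives
$$(A(\omega)-zM)y=0,\qquad M_{ij}=\int_Dr_i\cdot r_j,\qquad A_{ij}=\int_{\partial D}N_\omega(r_j+v_j)\cdot r_i .$$
By (8), (10) and (12),
$$A_{ij}=K_{ij}+t\,c_i\cdot c_j+O(|t|^2+\theta n_j).\tag{13}$$

The two reflections of $D$ commute with $G$ and $N_\omega$. So $v_j$ has the same parities as $r_j$, and $A$ and $M$ split into the blocks $\{1\},\{2\},\{3,4\},\{5,6\}$. The entries of $M$ are
$$M_{11}=M_{22}=M_{44}=M_{55}=2\gamma_0,\qquad M_{33}=M_{66}=2\gamma_2,\qquad M_{34}=M_{56}=2\gamma_1 .$$

### Part (a)

Put $\iota=|t|+\theta+\ell$. By (13), $A_{jj}=k_j(\omega)(1+O(\iota))$ for every $j$. For both $(i,j)=(3,4)$ and $(i,j)=(5,6)$,
$$n_j=O(\iota n_i),\qquad A_{ij}=O(n_j),\qquad A_{ji}=O(\iota n_i).$$
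The determinant of either $2\times2$ block is therefore
$$\Delta z^2-k_iM_{jj}(1+O(\iota))\,z+k_ik_j(\omega)(1+O(\iota)),\qquad\Delta=4(\gamma_0\gamma_2-\gamma_1^2)\asymp1 .$$
Its discriminant is $(k_iM_{jj})^2(1+O(\iota))$. So its roots are distinct and holomorphic in $\omega$. Up to factors $1+O(\iota)$, they are $k_iM_{jj}/\Delta$ and $k_j(\omega)/M_{jj}$.

The resonances are thus the solutions of six scalar equations
$$\rho\omega^2/\eta=Z_j(\omega),\qquad Z_j(\omega)=\frac{k_j(\omega)}{I_j}(1+O(\iota)).$$
With $\xi=\log\omega$, the $j$-th equation reads
$$\xi=\Phi(\xi):=\tfrac12\log\big(\eta Z_j(e^\xi)/\rho\big).$$

Here $k_j(e^\xi)$ is a positive constant or $-1/(s\xi)$. So $|\operatorname{Im}\Phi|<1$ if $\omega_0$ is small. Cauchy's estimate for the $O(\iota)$ term gives $|\Phi'|\le\frac12$ on the half-strip $|\operatorname{Im}\xi|\le1$, $\operatorname{Re}\xi\le\log\omega_0-1$. Hence there is at most one solution with $|\omega|<\omega_*:=\omega_0/3$.

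The real point $\xi_0=\frac12\log(\eta k_j/(\rho I_j))$ tends to $-\infty$ by (1), and $\Phi(\xi_0)-\xi_0\to0$. So $\Phi$ is a contraction of the closed unit disc about $\xi_0$, with fixed point $\xi_0+o(1)$. This proves (a). It also gives $t(\omega_j)\sim t_*$ for $j=2,4$.

### Part (b)

In the block $(i,j)$, use row $j$ at $\omega_i$ and row $i$ at $\omega_j$:
$$q_i=-\frac{A_{ji}-zM_{ij}}{A_{jj}-zM_{jj}}=-\frac{M_{ij}}{M_{jj}}+o(1),$$
$$q_j=\frac{zM_{ij}-A_{ij}}{A_{ii}-zM_{ii}}=\frac{k_jM_{ij}/M_{jj}-A_{ij}+o(k_j)}{k_i}.$$
The denominators are nonzero, so each block kernel is one-dimensional. By (13), $A_{34}(\omega_4)=t_*(c_3\cdot e_1+o(1))$ and $A_{56}(\omega_6)=K_{56}+o(1)$. This gives the stated coefficients.

For any $j$, let $v=u_j|_D-p_j$. These coefficients and (12) give
$$\|v\|_X\le C\theta\ell\,k_j,\qquad \sup_{\partial D}|v|\le C\delta Lk_j\le C|\tau\omega_j|^2L.\tag{14}$$

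### Part (c)

Write $u_j=U_{\omega_j}p_j+U_{\omega_j}v$. Proposition 3, applied to the rigid motions in $p_j$, gives the leading terms in (c) and the errors that do not contain $\theta$. Applied to $v$, it gives
$$|\nabla U_{\omega_j}v|\le C\theta\ell\,k_j/h .$$
This settles $j=1,5,6$, and all $j$ outside the gap.

For $j=2,3,4$, the parities give $v(-x)=v(x)$, so $[v](0)=0$. By (14), $|\nabla v|\le C\theta k_j$, and hence $|[v]|\le C\theta k_j|x_1|$. Now (7) gives
$$|\nabla U_{\omega_j}v|\le C\theta k_j(|x_1|/d+1).$$
This settles $j=3,4$.

For $j=2$, let $\Xi=\|v\|_{C^{1,\sigma}(\overline D)}$. Since $|[v]|\le C\Xi|x_1|$, Proposition 3 with $m=1$ gives $\nabla U_{\omega_2}v=O_\sigma(\Xi h^{-1/2})$. Apply (9) and (S), with a fixed radius, to (11):
$$\Xi\le C\delta\|N_{\omega_2}(r_2+v)\|_{C^\sigma}\le C\delta\varepsilon^{-\sigma}(t_*+\Xi/\ell)=C\theta\ell\,t_*+C\theta\,\Xi .$$
So $\Xi\le C\theta\ell t_*$ and $|\nabla U_{\omega_2}v|\le C\theta t_*$. The theorem is proved. ∎

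## 6. Comparison with the statements in [1]

**Frequencies.** The coefficients in [1] are forces computed with the kernel (4) without its remainder. The proof of (8) applies to that kernel as well. In their notation, up to $O(|t|)$,
$$K_{11}=2(\alpha_{22,2}-\alpha_{21,2}),\qquad K_{33}=2(\beta_{32}-\beta_{31}),$$
$$K_{55}=2(\alpha_{12,1}-\alpha_{11,1}),\qquad K_{66}=-2(\beta_{31}+\beta_{32}).$$
So (a) gives their formulas for $\omega_1,\omega_3,\omega_5,\omega_6$. It also says that $\omega_2$ and $\omega_4$ are asymptotic to the small positive root of
$$2s\rho|D_1|(\tau\omega)^2\log\omega+\delta=0 .$$

**Three corrections to [1, Theorem 4.1].**

1. The last equation is printed with $\lambda+\mu$ in the numerator of $s$. The scaling argument after (4) shows that it must be $\lambda+3\mu$.
2. The eigenvectors printed for $\omega_5$ and $\omega_6$ are interchanged.
3. In the fourth eigenvector, the coefficient $e_{4,1}$ must be $-1/q_4$, which grows at least logarithmically.

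**Densities.** In [1], a mode is written with single layers on $\partial D$, as $S_D^{\tau\omega}\varphi$ inside and $S_D^\omega\psi$ outside. Unique solvability of the interior and exterior Dirichlet problems makes this equivalent to our definition.

Let $\hat S_D^\omega$ be the single layer with the truncated kernel. By Proposition 3, (3) and (14), both potentials are bounded in $W^{1,1}(B_R)$. So Green's formula bounds $\varphi$ and $\psi$ as functionals on $C^1$. Also $L\le C|\log(\tau\omega_j)|$, because $|\tau\omega_j|^2\le C\varepsilon^{1/\beta-1/2}$. Thus (4) and (b) give, uniformly on $\partial D$,
$$\hat S_D^{\omega_j}\psi=p_j+O(\omega_j^2\log\omega_j),\qquad \hat S_D^{\tau\omega_j}\varphi=p_j+O\big((\tau\omega_j)^2\log(\tau\omega_j)\big).$$
These are the eigenfunction expansions of [1], in the form used in its Section 5.

**Gradients.** The upper bounds in [1, Theorem 5.1] contain the $L^2$ norm of the mode over the whole exterior. This is infinite for a resonant mode, so we read them on $B_R$. Part (c) gives
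$$|\nabla u_1|+|\nabla u_5|\le\frac C{\varepsilon+\kappa x_1^2},\qquad|\nabla u_3|\le\frac{C|x_1|}{\varepsilon+\kappa x_1^2}+C,\qquad|\nabla u_2|\le C,$$
with no further norms on the right. At every point of the relevant vertical segments of the gap,
$$|\nabla u_1|\sim|\nabla u_5|\sim\frac2\varepsilon\quad(x_1=0),\qquad |\nabla u_3|\sim\frac1{\sqrt{\kappa\varepsilon}}\quad\big(|x_1|=\sqrt{\varepsilon/\kappa}\big).$$

For the remaining two modes, the printed eigenvectors set the small coefficient equal to $\pm1$. They therefore describe $u_6/q_6$ and $\pm u_4/q_4$. This presupposes that the divisors do not degenerate; the denominator printed for $u_6/q_6$ is a multiple of $b_6$.

When $b_6$ and $b_4$ stay away from zero, (c) shows that these rescaled modes obey the same bounds as $u_5$ and $u_3$, respectively. The upper bounds gain a term of the size of the mode's amplitude, as in [1]. Neither [1] nor this paper determines for which shapes $b_4$ or $b_6$ degenerates, and our theorem needs no such assumption.

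The rescaling is essential. For the modes of unit size, on the same segments and for every shape,
$$|\nabla u_6|=\frac{2|b_6|+o(1)}{\sqrt\varepsilon}\quad(x_1=0),\qquad|\nabla u_4|=\frac{t_*(|b_4|+o(1))}{\sqrt{\kappa\varepsilon}}\quad\big(|x_1|=\sqrt{\varepsilon/\kappa}\big).$$
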